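# LIMIT DISTRIBUTION OF THE $L_k$-ERROR OF THE GRENANDER ESTIMATOR FOR EVERY $k\ge 1$

Claude

*Autonomous unpublished manuscript*

The $L_k$-error of the Grenander estimator of a decreasing density $f$ on $[0,1]$ is known to be asymptotically normal if $k<5/2$, $f(1)>0$, and $f'$ is bounded away from zero and Hölder continuous of order greater than $3/4$. We determine the limit distribution for every $k\ge1$. For $k>5/2$ it is an explicit infinitely divisible law, generated by two Poisson processes at the endpoints. At $k=5/2$ it is the convolution of this law with a normal law. The density may vanish at $1$, and its derivative may have jumps. The Hölder exponent $3/4$ is lowered to $\min\{1/4,(3-k)/2\}$, which we show to be the exact threshold for every $k<3$. For $k\ge3$, or for any $k$ if the centering may depend on $n$, no continuity of $f'$ is needed.

**1. Introduction.** Suppose that $X_1,\dots,X_n$ are independent observations from a decreasing density $f$ on $[0,1]$, with distribution function $F$ and empirical distribution function $F_n$. Grenander [7] showed that, among nonincreasing densities, the likelihood is maximized by the left derivative $\hat f_n$ of the least concave majorant (LCM) of $F_n$. Its cube root asymptotics at a fixed point go back to Prakasa Rao [18]. This paper concerns the global error
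$$I_n=\int_0^1|\hat f_n(x)-f(x)|^k\,dx .$$

For $k=1$, asymptotic normality of $I_n$ was stated by Groeneboom [8] and proved by Groeneboom, Hooghiemstra and Lopuhaä [10]; the regression analogue is in [3]. Kulikov and Lopuhaä [14] reached $1\le k<5/2$, for twice continuously differentiable $f$ with $f(1)>0$ and $\inf|f'|>0$. The strongest result that we know of is due to Durot [4]. She covers several models at once and, for the same range of $k$, replaces the second derivative by a Hölder condition of order $s>3/4$ on $f'$. She also expresses the belief that this exponent can be lowered. Later papers treat other losses or other estimators: the supremum distance on subintervals [5], the Hellinger loss [15] and smoothed estimators [16].

The obstacle at $k=5/2$ is the inconsistency of $\hat f_n$ at the boundary, found by Woodroofe and Sun [19]. For $k\ge5/2$, it is shown in [14] that a normal limit is recovered when shrinking neighborhoods of $0$ and $1$ are deleted from the integral. The limit distribution of $I_n$ itself is left undetermined in both [14] and [4].

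We find this limit for all $k$, together with the amount of smoothness that it requires. Let $W$ be a standard two-sided Brownian motion and, as in [14], put
$$V(c)=\arg\max_{t\in\mathbb R}\{W(t)-(t-c)^2\},\qquad \xi(c)=V(c)-c,$$
where the largest maximizer is taken. The distribution of $V(0)$ is symmetric and continuous [9]. With $\kappa_k=\int_0^\infty\operatorname{cov}(|\xi(0)|^k,|\xi(c)|^k)\,dc$, define
$$\mu_k^k=E|V(0)|^k\int_0^1(4f|f'|)^{k/3}\,dx,\qquad
\sigma_k^2=2\kappa_k\int_0^1(4f)^{(2k+1)/3}|f'|^{(2k-2)/3}\,dx .$$
Next, let $N^+$ and $N^-$ be independent unit rate Poisson processes on $[0,\infty)$. Let $D^+$ be the slope of the LCM of $N^+$, and $D^-$ the slope of the greatest convex minorant of $N^-$. For $k>2$, put
$$\zeta_k^\pm=\int_0^\infty|D^\pm(t)-1|^k\,dt,\qquad \Lambda_k=f(0)^{k-1}\zeta_k^++f(1)^{k-1}\zeta_k^- .$$
Smoothness will be measured by
$$\omega(\delta)=\sup_{0\le v\le\delta\wedge1}\int_0^{1-v}\{f'(x+v)-f'(x)\}^2\,dx .$$

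THEOREM 1.1 (Main theorem). *Let $k\ge1$ and $\gamma_k=\min\{1/2,\,3-k\}$. Suppose that the density $f$ on $[0,1]$ has the following properties:*

(A1) *there are $0<b_0\le b_1<\infty$ with $b_0(y-x)\le f(x)-f(y)\le b_1(y-x)$ for $0\le x\le y\le1$;*

(A2) *$\omega(\delta)=o(\delta^{\gamma_k})$ as $\delta\downarrow0$.*

*Let $G$ be a standard normal variable independent of $\Lambda_k$. Then $n^{\gamma_k/3}(n^{k/3}I_n-\mu_k^k)$ converges in distribution to*
$$\mathcal L_k=\begin{cases}\sigma_kG,&1\le k<5/2,\\ \sigma_kG+\Lambda_k,&k=5/2,\\ \Lambda_k,&k>5/2.\end{cases}$$
*The variables $\zeta_k^\pm$ are finite and infinitely divisible, and for $\theta\ge0$,*
$$\log Ee^{-\theta\zeta_k^\pm}=-\int_0^\infty E\Big[1-\exp\{-\theta t^{1-k}(N(t)-t)_\pm^k\}\Big]\frac{dt}t,\tag{1.1}$$
*where $N(t)$ is Poisson with mean $t$ and $y_\pm=\max(\pm y,0)$.*

Condition (A1) allows $f(1)=0$, as for the triangular density. It implies that $f'$ exists almost everywhere and that $\omega(\delta)\to0$, so (A2) is automatic for $k\ge3$. For every $k$, (A2) holds if $f'$ is of bounded variation, or is Hölder continuous of order $s>\gamma_k/2$. In particular, $s>1/4$ always suffices. For each $k<3$, we show that the conclusion fails for some density whose derivative is Hölder continuous of order $\gamma_k/2$. Hence the $o$ in (A2) cannot be replaced by $O$. Since $E\zeta_k^+=\infty$, the limit is never normal when $k\ge5/2$. Unlike [4], we consider only the density model.

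From [10, 14, 4] we take the use of a strong approximation, the splitting into blocks, and the symmetry argument that turns a Brownian bridge into a Brownian motion. Those papers work with the inverse of $\hat f_n$. We compare slopes directly, by an anti-concentration argument of the kind that Han and Kato [12] used for pointwise Berry–Esseen bounds. The Poisson limit of $\hat f_n(t/n)$ is due to Balabdaoui et al. [1]. Here it has to be integrated over the whole half-line and decoupled from the interior. The exponent $1/4$ comes from a cancellation. A local variation of $f'$ changes the local risk to first order, but these changes telescope on integration over $x$, so that only their squares matter.

Section 2 gives a central limit theorem for the interior part of $I_n$ under (A1) alone, with a centering constant $m_n$ that depends on $n$. Section 3 compares $m_n$ with $\mu_k^k$. The endpoints are treated in Section 4, where Theorem 1.1 is proved. Section 5 contains the counterexample.

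REMARK 1.1. For the norm $I_n^{1/k}$, the delta method and the continuous mapping theorem give the following limits in distribution:
$$\begin{aligned}
n^{\gamma_k/3}(n^{1/3}I_n^{1/k}-\mu_k)&\to \mathcal L_k/(k\mu_k^{k-1}), &&1\le k<3,\\
n^{1/3}I_n^{1/3}&\to(\mu_3^3+\Lambda_3)^{1/3},&&k=3,\\
n^{1/k}I_n^{1/k}&\to\Lambda_k^{1/k},&&k>3.
\end{aligned}$$
The first line contains Theorem 1.1 of [14]. Because $\mu_3^3=2E|V(0)|^3\{f(0)^2-f(1)^2\}$, the last two limits depend on $f$ only through $f(0)$ and $f(1)$.

**2. Brownian approximation in the interior.** Condition (A1) is in force from now on, and $n$ is large. The letters $C$ and $c$ denote positive constants that may depend on $f$, on $k$ and on the order of a moment, and $\|\cdot\|_p$ is the $L_p$-norm of a random variable. The results of this section are proved in the Appendix.

Let $b$ be a Borel version of $-f'$ with values in $[b_0,b_1]$, extended by $b_0$ outside $[0,1]$. Put
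$$T=\log n,\qquad \delta_n=n^{-1/5},\qquad J_n=[\delta_n,1-\delta_n],\qquad h_x=(f(x)/n)^{1/3}.$$
Since $f(x)\ge b_0(1-x)$, we have
$$h_x\le Cn^{-1/3}\quad\text{and}\quad h_x/f(x)\le C\delta_n,\qquad x\in J_n.\tag{2.1}$$
For $1\le L\le\infty$ and a function $z$ on $[-L,L]$ (on $\mathbb R$ if $L=\infty$), define
$$S_L(z)=\inf_{-L\le u<0}\ \sup_{0\le v\le L}\frac{z(v)-z(u)}{v-u}.\tag{2.2}$$
If $z$ is upper semicontinuous with a finite LCM, this is the usual min–max formula for the left derivative of the LCM at $0$. In the same way,
$$\hat f_n(x)=\inf_{0\le u<x}\ \sup_{x\le v\le1}\frac{F_n(v)-F_n(u)}{v-u}.\tag{2.3}$$
Let $\mathcal B$ be the class of Borel functions $\beta:\mathbb R\to[b_0,b_1]$. Numbers are identified with constant functions. Write
$$Q_\beta(t)=\int_0^t\!\int_0^u\beta(v)\,dv\,du,\qquad Z_\beta=W-Q_\beta,\qquad \Psi(\beta)=E|S_\infty(Z_\beta)|^k .$$

We need a version of the Hungarian embedding in which the Gaussian process is independent of the observations near the endpoints. Let $N_n^+(t)=\#\{i:X_i\le t/n\}$ and $N_n^-(t)=\#\{i:X_i\ge1-t/n\}$.

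LEMMA 2.1. *For each $n$, the sample can be constructed together with a two-sided Brownian motion $\mathbb W$ and unit rate Poisson processes $N^\pm$, such that $\mathbb W,N^+,N^-$ are independent and the following holds.*

(i) *With $\chi=\int_0^1\sqrt f\,d\mathbb W$, outside an event of probability at most $Ce^{-cT^2}$,*
$$\sup_{x\in[0,1]}\Big|F_n(x)-F(x)-n^{-1/2}\Big(\int_0^x\sqrt f\,d\mathbb W-\chi F(x)\Big)\Big|\le\frac{T^2}n .$$

(ii) *With probability tending to one, $N_n^+(t)=N^+(f(0)t)$ and $N_n^-(t)=N^-(f(1)t)$ for all $t\in[0,T]$.*

We use this construction throughout. For $x\in[0,1)$, suppressing $n$ in the notation, define
$$W_x(t)=h_x^{-1/2}\{\mathbb W(x+h_xt)-\mathbb W(x)\},\qquad \beta_x(t)=b(x+h_xt),\qquad Z_x^W=W_x-Q_{\beta_x}.$$
The Brownian counterpart of $n^{1/3}(\hat f_n(x)-f(x))$ is $Y_n(x)=f(x)^{1/3}S_T(Z_x^W)$. Put
$$H_n=\int_{J_n}|Y_n(x)|^k\,dx,\qquad m_n=\int_0^1f(x)^{k/3}\Psi(\beta_x)\,dx.\tag{2.4}$$

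THEOREM 2.1. *For every $k\ge1$, $n^{1/6}(H_n-m_n)\to\sigma_kG$ in distribution.*

The following lemma carries this over to the estimator.

LEMMA 2.2. *For every $k\ge1$,*
$$n^{k/3}\int_{J_n}|\hat f_n(x)-f(x)|^k\,dx=H_n+o_p(n^{-1/6}).$$

**3. Relating the two centering constants.** For a constant $a$, Lemma A.5 gives $\Psi(a)=(4a)^{k/3}E|V(0)|^k$. Therefore
$$\mu_k^k=\int_0^1f(x)^{k/3}\Psi(b(x))\,dx,\tag{3.1}$$
and we have to compare $\Psi$ at the function $\beta_x$ with $\Psi$ at the constant $b(x)$. We first expand $\Psi$ around a constant.

LEMMA 3.1. *There is a function $K$ on $[b_0,b_1]\times\mathbb R$ with*
$$|K(a,u)|\le Ce^{-|u|},\qquad |K(a,u)-K(a',u)|\le C|a-a'|e^{-|u|},\tag{3.2}$$
*such that, for all $a\in[b_0,b_1]$ and $\beta\in\mathcal B$, with $r(t)=\int_0^t(\beta(u)-a)\,du$,*
$$\Big|\Psi(\beta)-\Psi(a)-\int_{\mathbb R} K(a,u)(\beta(u)-a)\,du\Big|\le C\int_{\mathbb R} r(t)^2e^{-|t|}\,dt.\tag{3.3}$$

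PROOF. Let $\Delta_1=|S_1|^k$, and $\Delta_j=|S_j|^k-|S_{j-1}|^k$ for $j\ge2$. By Lemma A.1,
$$\Psi(\beta)=\sum_{j\ge1}E\Delta_j(Z_\beta),\qquad \sup_{\beta\in\mathcal B}\|\Delta_j(Z_\beta)\|_2\le Ce^{-cj^3}.$$
For $\theta\in[0,1]$, write $Z^\theta=Z_{a+\theta(\beta-a)}$ and $e_j(\theta)=E\Delta_j(Z^\theta)$. Put $v_j=\int_{-j}^jr^2$. The functional $\Delta_j$ depends only on the path over $[-j,j]$, so the Cameron–Martin formula gives
$$e_j(\theta+\tau)=E\Big[\Delta_j(Z^\theta)\exp\Big\{-\tau\int_{-j}^jr\,dW-\frac{\tau^2v_j}2\Big\}\Big].$$
Thus $e_j$ is smooth and $e_j'(0)=-E[\Delta_j(Z_a)\int_{-j}^jr\,dW]$. Since $\mathcal B$ is convex, the Cauchy–Schwarz inequality also gives
$$|e_j''(\theta)|=\Big|E\Big[\Delta_j(Z^\theta)\Big\{\Big(\int_{-j}^jr\,dW\Big)^2-v_j\Big\}\Big]\Big|\le Ce^{-cj^3}v_j .$$
The sum of these bounds over $j$ is at most the right-hand side of (3.3).

Let $M_j(u)=W(j\operatorname{sgn}u)-W(u)$. Integration by parts shows that $\int_{-j}^jr\,dW=\int_{-j}^j(\beta(u)-a)M_j(u)\,du$. Hence Taylor's formula yields (3.3) with
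$$K(a,u)=-\sum_{j\ge|u|\vee1}E[\Delta_j(Z_a)M_j(u)].$$
The first bound in (3.2) follows from $\|M_j(u)\|_2\le\sqrt j$. For the second, another application of the Cameron–Martin formula gives
$$E[\Delta_j(Z_{a+\tau})M_j(u)]=E\Big[\Delta_j(Z_a)\Big\{M_j(u)+\tau\frac{j^2-u^2}2\Big\}\exp\Big\{-\tau\int_{-j}^jt\,dW(t)-\frac{\tau^2j^3}3\Big\}\Big].$$
The derivative at $\tau=0$ is at most $Cj^2e^{-cj^3}$ in absolute value, uniformly in $a$ and $|u|\le j$. Summation over $j\ge|u|$ finishes the proof. □

For $|u|\le T$, consider the map $\phi_u(x)=x+h_xu$ on $J_n$. It is Lipschitz, with derivative $1-uh_xb(x)/(3f(x))$ almost everywhere. By (2.1),
$$|\phi_u(x)-x|+|\phi_u'(x)-1|+\Big|\frac{f(\phi_u(x))}{f(x)}-1\Big|\le C|u|\delta_n,\tag{3.4}$$
and $\phi_u$ is increasing with values in $(0,1)$. Because $\phi_u$ is this close to the identity, the linear term in (3.3) almost disappears on integration over $x$.

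LEMMA 3.2. *For every $k\ge1$, $\ |m_n-\mu_k^k|\le C\{\omega(n^{-1/3})+n^{-1/5}\}$.*

PROOF. Let $\Gamma(a,u)=\int_{b_0}^aK(a',u)\,da'$. By (3.2), $|\Gamma(a,u)|\le Ce^{-|u|}$ and
$$|\Gamma(a',u)-\Gamma(a,u)-K(a,u)(a'-a)|\le C(a'-a)^2e^{-|u|}.$$
In (3.3) we have $r(t)^2\le|t|\,|\int_0^t(\beta-a)^2|$. Taking $\beta=\beta_x$ and $a=b(x)$, we obtain
$$\Psi(\beta_x)-\Psi(b(x))=\int_{\mathbb R}\{\Gamma(b(x+h_xu),u)-\Gamma(b(x),u)\}\,du+R(x),\tag{3.5}$$
where $|R(x)|\le C\int\{b(x+h_xu)-b(x)\}^2e^{-|u|/2}\,du$.

Substitute $v=h_xu$ and use $f(x)^{k/3}/h_x\le Cn^{1/3}$, which holds because $k\ge1$. This gives
$$\int_0^1f^{k/3}|R|\,dx\le Cn^{1/3}\int_{\mathbb R}e^{-cn^{1/3}|v|}\int_0^1\{b(x+v)-b(x)\}^2\,dx\,dv .$$
The inner integral is at most $\omega(|v|)+b_1^2|v|$. Minkowski's inequality shows that $\omega(\lambda\delta)\le(1+\lambda)^2\omega(\delta)$ for $\lambda>0$. So the last display is at most $C\{\omega(n^{-1/3})+n^{-1/3}\}$.

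It remains to integrate the first term of (3.5) against $f^{k/3}$. Restricting to $x\in J_n$ and $|u|\le T$ causes an error $O(\delta_n)$. For $|u|\le T$, (3.4) and the substitution $y=\phi_u(x)$ give
$$\begin{aligned}
\int_{J_n}f(x)^{k/3}\Gamma(b(\phi_u(x)),u)\,dx
&=\int_{J_n}f(\phi_u(x))^{k/3}\Gamma(b(\phi_u(x)),u)\phi_u'(x)\,dx+O(|u|e^{-|u|}\delta_n)\\
&=\int_{J_n}f(y)^{k/3}\Gamma(b(y),u)\,dy+O(|u|e^{-|u|}\delta_n).
\end{aligned}$$
After integration over $u$, the first term of (3.5) therefore contributes $O(\delta_n)$. □

**4. Limit distribution of the $L_k$-error of $\hat f_n$.** What remains of $I_n$ is the boundary part
$$B_n=\int_{[0,1]\setminus J_n}|\hat f_n(x)-f(x)|^k\,dx .$$
To describe its limit we use a result of González Cázares and Mijatović [6], Section 3, which extends [17] to all Lévy processes. Let $X$ be a Lévy process with $X(t)/t\to l\in\mathbb R$ almost surely. Take a Poisson point process with mean measure $1\{y/t<l\}\,t^{-1}dt\,P\{X(t)\in dy\}$, and regard each point $(t,y)$ as a segment of horizontal length $t$ and height $y$. These segments, arranged by increasing slope, have the law of the greatest convex minorant of $X$ on $[0,\infty)$. A related representation for uniform samples is in [11].

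LEMMA 4.1. *For $k>2$, the variables $\zeta_k^\pm$ are finite and infinitely divisible, and (1.1) holds. Moreover, $E\zeta_k^+=\infty$.*

PROOF. Apply the representation to $-N^+$ and to $N^-$. Segments of length $t$ that account for $j$ Poisson points have intensity $t^{-1}P\{N(t)=j\}\,dt$, restricted to $j>t$ and to $j<t$, respectively. Such a segment contributes $t^{1-k}|j-t|^k$ to $\zeta_k^\pm$. Campbell's formula gives (1.1).

The expectation inside the integral in (1.1) is at most $(1+\theta)t$ for $t\le1$, and at most $C\theta t^{1-k/2}$ for $t\ge1$. So the integral is finite and tends to zero as $\theta\downarrow0$. Hence $\zeta_k^\pm$ is finite and, as a Poisson integral, infinitely divisible. The segments with $j=1$ give $E\zeta_k^+\ge\int_0^1t^{1-k}(1-t)^ke^{-t}\,dt=\infty$. □

LEMMA 4.2. *If $1\le k<5/2$, then $B_n=o_p(n^{-k/3-1/6})$. If $k\ge5/2$, then $nB_n=\Lambda_k+o_p(1)$, where $\Lambda_k$ is computed from the processes $N^\pm$ of Lemma 2.1.*

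PROOF. First let $k<5/2$. By Lemma A.3, $\hat f_n(0+)=O_p(1)$, so the intervals $[0,1/n]$ and $[1-1/n,1]$ contribute $O_p(1/n)$. By the same lemma, the rest of $B_n$ has expectation at most
$$Cn^{-k/3}\delta_n+C\int_{1/n}^{n^{-1/3}}(nx)^{-k/2}\,dx\le Cn^{-k/3}\delta_n+C(n^{-1}+n^{-(k+1)/3})\log n .$$
All these terms are $o(n^{-k/3-1/6})$.

Now let $k\ge5/2$, so that $n^{1-k/3}\delta_n\to0$. Write $\lambda_+=f(0)$, $\lambda_-=f(1)$, $x_+(t)=t/n$ and $x_-(t)=1-t/n$. Then
$$nB_n=\sum_\pm\int_0^{n\delta_n}|\hat f_n(x_\pm(t))-f(x_\pm(t))|^k\,dt .$$
If $\lambda_-=0$, Lemma A.3 bounds the expectation of the corresponding term by $Cn^{1-k/3}\delta_n\to0$. So fix a sign with $\lambda_\pm>0$, and fix $A\ge1$. Again by Lemma A.3,
$$\limsup_{n\to\infty}E\int_A^{n\delta_n}|\hat f_n(x_\pm(t))-f(x_\pm(t))|^k\,dt\le CA^{1-k/2}.\tag{4.1}$$

To treat $[0,A]$, let $z_1$ and $z_2$ be the upper semicontinuous versions of $\pm N_n^\pm(t)$, $t\in[0,n]$, and of $\pm N^\pm(\lambda_\pm t)$, $t\ge0$. For almost every $t$, the slopes of their LCMs are $\pm\hat f_n(x_\pm(t))$ and $\pm\lambda_\pm D^\pm(\lambda_\pm t)$. We claim that, for $i=1,2$,
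$$\sup_{v\ge T}\frac{z_i(v)}v=\pm\lambda_\pm+o_p(1),\qquad \sup_{v\ge T}\frac{|z_i(v)|}v=O_p(1).$$
For $i=2$ this is the strong law of large numbers. For $i=1$, (A.4) shows that $|z_1(v)|/v$ is $1+o_p(1)$ times the average of $f$ between $x_\pm(0)$ and $x_\pm(v)$, uniformly in $v\ge T$. The claim then follows from the monotonicity and continuity of $f$.

Since
$$\frac{z_i(v)-z_i(u)}{v-u}-\frac{z_i(v)}v=\frac{uz_i(v)/v-z_i(u)}{v-u},$$
we conclude that $\sup_{v\ge T}\{z_i(v)-z_i(u)\}/(v-u)=\pm\lambda_\pm+o_p(1)$, uniformly in $u\in[0,A]$. By Lemma 2.1(ii), $z_1=z_2$ on $[0,T]$ with probability tending to one. Splitting the supremum in the min–max formula at $v=T$, we see that the two slopes differ by $o_p(1)$, uniformly on $(0,A]$. The function $D^\pm$ is almost surely bounded and its law does not depend on $n$. Hence
$$\int_0^A|\hat f_n(x_\pm(t))-f(x_\pm(t))|^k\,dt=\lambda_\pm^{k-1}\int_0^{\lambda_\pm A}|D^\pm(t)-1|^k\,dt+o_p(1).$$
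Let $A\to\infty$, using (4.1) and the finiteness of $\zeta_k^\pm$. □

The interior and the boundary can now be put together.

THEOREM 4.1. *Assume only (A1), and let $m_n$ be given by (2.4). For every $k\ge1$, $n^{\gamma_k/3}(n^{k/3}I_n-m_n)\to\mathcal L_k$ in distribution.*

PROOF. By Lemma 2.2,
$$n^{k/3}I_n-m_n=(H_n-m_n)+n^{k/3}B_n+o_p(n^{-1/6}).$$
For $k<5/2$, multiply by $n^{1/6}$ and apply Theorem 2.1 and Lemma 4.2. For $k>5/2$, we have $n^{\gamma_k/3}=n^{1-k/3}=o(n^{1/6})$, so only the term $nB_n$ survives. For $k=5/2$, we obtain $n^{1/6}(H_n-m_n)+\Lambda_k+o_p(1)$. The first two terms are independent, because $H_n$ is a function of $\mathbb W$ and $\Lambda_k$ is a function of $(N^+,N^-)$. □

PROOF OF THEOREM 1.1. Since $\gamma_k/3\le1/6<1/5$, Lemma 3.2 and (A2) give $n^{\gamma_k/3}(m_n-\mu_k^k)\to0$. The result follows from Theorem 4.1 and Lemma 4.1. □

**5. Sharpness of the smoothness condition.** Oscillations of $f'$ on a scale well below $n^{-1/3}$ are averaged out in $m_n$. For $k<3$ they nevertheless lower $\mu_k^k$, because $a\mapsto a^{k/3}$ is strictly concave. The following construction exploits this.

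THEOREM 5.1. *Let $1\le k<3$ and $0<s\le\gamma_k/2$. There is a density $f$ satisfying (A1), with $f(1)>0$ and $f'$ Hölder continuous of order $s$, such that*
$$\limsup_{n\to\infty}n^{2s/3}(m_n-\mu_k^k)>0.\tag{5.1}$$
*For this density, $n^{\gamma_k/3}(n^{k/3}I_n-\mu_k^k)$ does not converge in distribution to $\mathcal L_k$. If $s<\gamma_k/2$, this sequence is not even tight.*

PROOF. The last two assertions follow from (5.1) and Theorem 4.1. To prove (5.1), let $\nu_{j+1}=\nu_j^3$ and $\varepsilon_j=\nu_j^{-s}$, where $\nu_1$ is a power of $2$ so large that $\sum_j\varepsilon_j\le1/2$. On $[0,1]$, define
$$b(x)=1+\sum_{j\ge1}\varepsilon_j\cos(2\pi\nu_jx),\qquad f(x)=\frac32-\int_0^xb(y)\,dy .$$
Then $f$ is a density, $f(1)=1/2$, and (A1) holds with $b_0=1/2$ and $b_1=3/2$. Moreover,
$$|b(x)-b(y)|\le\sum_j\nu_j^{-s}\min\{2,2\pi\nu_j|x-y|\}\le C|x-y|^s .$$
Let $g_j(x)=1+\sum_{i<j}\varepsilon_i\cos(2\pi\nu_ix)$. Then $|g_j'|\le C\nu_j^{1/3}$ and
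$$b(x)=g_j(x)+\varepsilon_j\cos(2\pi\nu_jx)+O(\varepsilon_j^3).$$
We compare both centering constants with $P_j=\int_0^1f(x)^{k/3}\Psi(g_j(x))\,dx$. Note that $\varepsilon_j^2\ge\nu_j^{-1/2}$, because $s\le1/4$.

On $[1/2,3/2]$, the second derivative of $\Psi(a)=(4a)^{k/3}E|V(0)|^k$ is negative and bounded away from zero. Integration by parts gives $\int_0^1f^{k/3}\Psi'(g_j)\cos(2\pi\nu_jx)\,dx=O(\nu_j^{-2/3})$. By (3.1) and Taylor's formula, there is therefore a $c_0>0$ with
$$\mu_k^k\le P_j-c_0\varepsilon_j^2+o(\varepsilon_j^2).\tag{5.2}$$

Next fix a power $M$ of $2$, and let $j\to\infty$ with $n=(\nu_j/M)^3$. Then $\nu_jh_x\ge M/2$, and both $\delta_n$ and $\nu_j^{1/3}n^{-1/3}T$ are $o(\varepsilon_j^2)$. Uniformly in $x\in J_n$ and $|u|\le T$,
$$\beta_x(u)-g_j(x)=\varepsilon_j\cos(2\pi\nu_j\phi_u(x))+o(\varepsilon_j^2).$$
Apply Lemma 3.1 with $\beta=\beta_x$ and $a=g_j(x)$. We have $|r(t)|\le\varepsilon_j/M+|t|\,o(\varepsilon_j^2)$ for $|t|\le T$, and $|r(t)|\le|t|$ for all $t$. So the right-hand side of (3.3) is at most $C\varepsilon_j^2/M^2+o(\varepsilon_j^2)$, with $C$ independent of $M$.

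The linear term in (3.3), integrated against $f^{k/3}$ over $J_n$, equals
$$\varepsilon_j\int_{-T}^T\int_{J_n}f(x)^{k/3}K(g_j(x),u)\cos(2\pi\nu_j\phi_u(x))\,dx\,du+o(\varepsilon_j^2).$$
By (3.4), inserting the factor $\phi_u'(x)$ changes the inner integral by $O(|u|e^{-|u|}\delta_n)$. By (3.2), the function $x\mapsto f(x)^{k/3}K(g_j(x),u)$ is bounded by $Ce^{-|u|}$ and has Lipschitz constant at most $C\nu_j^{1/3}e^{-|u|}$. After the insertion, integration by parts thus bounds the inner integral by $C\nu_j^{-2/3}e^{-|u|}$. The linear term is therefore $o(\varepsilon_j^2)$.

The complement of $J_n$ contributes $O(\delta_n)$ to $m_n-P_j$. We obtain
$$m_n\ge P_j-C_0\varepsilon_j^2/M^2-o(\varepsilon_j^2),\tag{5.3}$$
with $C_0$ independent of $M$. Choose $M$ such that $C_0/M^2\le c_0/2$. Since $\varepsilon_j^2=M^{-2s}n^{-2s/3}$, (5.2) and (5.3) imply (5.1). □

## APPENDIX

We begin with two properties of Brownian slopes, both uniform in $\beta\in\mathcal B$. Time inversion and the reflection principle give
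$$P\Big\{\sup_{t\ge\ell}W(t)/t\ge y\Big\}\le e^{-\ell y^2/2},\qquad \ell,y>0.\tag{A.1}$$
We also use two elementary facts about an upper semicontinuous function $z$. Its LCM touches $z$ at each maximizer of $z(t)-at$. If the LCM touches $z$ at $t_1<t_2$, then it does not change on $[t_1,t_2]$ when the domain is reduced to any interval containing $[t_1,t_2]$.

LEMMA A.1. *For $\beta\in\mathcal B$, $1\le L\le L'\le\infty$ and $y>0$,*
$$P\{|S_L(Z_\beta)|>y\}\le Ce^{-cy^2},\qquad P\{S_L(Z_\beta)\ne S_{L'}(Z_\beta)\}\le Ce^{-cL^3}.$$
*Consequently, $\big\||S_L(Z_\beta)|^k-|S_{L'}(Z_\beta)|^k\big\|_2\le Ce^{-cL^3}$.*

PROOF. We have $Q_\beta\ge0$ and $Q_\beta(\pm1)\le b_1/2$. Taking $u=-1$ in (2.2) gives
$$S_L(Z_\beta)\le \frac{b_1}2+\sup_{v\ge0}\frac{W(v)-W(-1)}{v+1},$$
and taking $v=1$ gives the corresponding lower bound. The first assertion follows from (A.1).

For the second, let $w=\pm L/2$ and $a=-Q_\beta'(w)$. Then
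$$Z_\beta(t)-at-\{Z_\beta(w)-aw\}\le W(t)-W(w)-b_0(t-w)^2/2 .$$
By (A.1), outside an event of probability $Ce^{-cL^3}$, the right-hand side is negative for all $|t-w|\ge L/2$. In that case the LCM of $Z_\beta$ on $\mathbb R$ touches $Z_\beta$ in $(-L,0)$ and in $(0,L)$, so the two slopes agree. The last assertion follows by Hölder's inequality. □

The next lemma takes over the role that Proposition 1 of [3] plays in [4]. What matters is that the bound is linear in $\varepsilon$.

LEMMA A.2. *Let $\beta\in\mathcal B$, $2\le L<\infty$ and $\varepsilon>0$. For any random càdlàg function $\rho$, possibly dependent on $W$,*
$$E\big[|S_L(Z_\beta+\rho)-S_L(Z_\beta)|\wedge1\big]\le C(L^2\varepsilon+e^{-cL^2})+P\Big\{\sup_{|t|\le L}|\rho(t)|>\varepsilon\Big\}.$$

PROOF. Put $y_0=b_0L/8$ and
$$\Theta(z,y)=\sup_{0\le t\le L}\{z(t)-yt\}-\sup_{-L\le t<0}\{z(t)-yt\}.$$
By (2.2), $S_L(z)>y$ implies $\Theta(z,y)\ge0$, and $S_L(z)<y$ implies $\Theta(z,y)\le0$. If $\sup|\rho|\le\varepsilon$, it follows that $|\Theta(Z_\beta,y)|\le2\varepsilon$ for every $y$ strictly between the two slopes. If in addition $|S_L(Z_\beta)|\le y_0-1$, then
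$$|S_L(Z_\beta+\rho)-S_L(Z_\beta)|\wedge1\le\int_{-y_0}^{y_0}1\{|\Theta(Z_\beta,y)|\le2\varepsilon\}\,dy .$$
In view of Lemma A.1, it suffices to prove that
$$P\{|\Theta(Z_\beta,y)|\le2\varepsilon\}\le CL\varepsilon+e^{-cL^3},\qquad|y|\le y_0.\tag{A.2}$$

Condition on $W$ on the negative half-line. This fixes the second supremum in $\Theta$, say at $m$. Let $a=(m-2\varepsilon)_+$, and let $\tau$ be the first $t\ge0$ with $Z_\beta(t)-yt=a$. On the event in (A.2), we have $\tau\le L$, and $Z_\beta(t)-yt\le a+4\varepsilon$ on $[0,L]$.

If $L/2\le\tau\le L$, then $W(\tau)/\tau\ge b_0L/8$. By (A.1), this has probability at most $e^{-cL^3}$. If $\tau<L/2$, then $[\tau,\tau+1]\subset[0,L]$, and on this interval the drift of $Z_\beta(t)-yt$ is at least $-d$, where $d=2b_1L$. By the strong Markov property, this case has probability at most
$$P\Big\{\max_{0\le t\le1}(W(t)-d\cdot t)\le4\varepsilon\Big\}=\Phi(d+4\varepsilon)-e^{-8d\varepsilon}\Phi(d-4\varepsilon)\le4\varepsilon(1+2d),$$
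where $\Phi$ is the standard normal distribution function. This proves (A.2). □

We turn to the empirical distribution function. For fixed $w\in[0,1]$, let
$$R_w(y)=\frac{F_n(y)-F_n(w)}{F(y)-F(w)} .$$
On either side of $w$, this is a mean one martingale as $y$ moves toward $w$. Fix $y_1\ne w$ and put $q=|F(y_1)-F(w)|$. Let $R^*$ be the supremum of $|R_w(y)-1|$ over $y=y_1$ and all $y$ beyond $y_1$, as seen from $w$. The variable $nqR_w(y_1)$ is binomial with parameters $n$ and $q$. Doob's inequalities, combined with those of Rosenthal and Chernoff, give
$$\|R^*\|_p\le C\{(nq)^{-1/2}+(nq)^{-1}\},\qquad p\ge1,\tag{A.3}$$
$$P\{R^*\ge\varepsilon\}\le2\exp(-nq\varepsilon^2/3),\qquad0<\varepsilon\le1.\tag{A.4}$$
Combining a min–max formula with martingale inequalities is a familiar route to risk bounds; see, for example, [20]. For $p<2$, a bound of the following type is Theorem 1 of [4].

LEMMA A.3. *We have $\hat f_n(0+)=O_p(1)$. For $p\ge1$ and $1/n\le x<1$,*
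$$\|\hat f_n(x)-f(x)\|_p\le C\Big\{n^{-1/3}+(nx)^{-1/2}+\Big(\frac{f(1)}{n(1-x)}\Big)^{1/2}\Big\}.$$

PROOF. The first assertion follows from $\hat f_n(0+)\le f(0)\sup_yR_0(y)$ and Doob's maximal inequality.

Let $\ell=x\wedge n^{-1/3}$ and $u=x-\ell$. By (2.3), $\hat f_n(x)\le f(u)\sup_{v\ge x}R_u(v)$. We have $f(u)\le f(x)+b_1\ell$, and hence
$$F(x)-F(u)\ge\ell\{f(x)+b_0\ell/2\}\ge c\ell f(u).$$
Since $n\ell\ge1$, (A.3) gives $\|(\hat f_n(x)-f(x))_+\|_p\le C\{\ell+(n\ell)^{-1/2}\}$.

For the negative part, let $\ell=(1-x)\wedge n^{-1/3}$ and $v=x+\ell$. Then $\hat f_n(x)\ge f(v)\inf_{u<x}R_v(u)$, and $q=F(v)-F(x)\ge\ell f(v)$. Now $R_v\ge0$, and (A.3) implies $\|R^*\wedge1\|_p\le C(nq)^{-1/2}$. Therefore
$$\|(f(x)-\hat f_n(x))_+\|_p\le b_1\ell+C\{f(v)/(n\ell)\}^{1/2}.$$
Either $\ell=n^{-1/3}$ or $v=1$, and the lemma follows. □

The empirical counterpart of $Z_x^W$ is
$$Z_x^E(t)=h_x^{-2}\{F_n(x+h_xt)-F_n(x)-f(x)h_xt\},\qquad x\in J_n,\ |t|\le T .$$

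LEMMA A.4. *For $x\in J_n$, $\ P\{\hat f_n(x)-f(x)\ne h_xS_T(Z_x^E)\}\le Ce^{-cT^3}$.*

PROOF. Let $\ell=h_xT/2$, $w=x\pm\ell$ and $a=f(w)$. By (2.1), $[x-2\ell,x+2\ell]\subset(0,1)$, and $f/f(x)\to1$ uniformly on this interval. If $F_n(y)-ay$ has a maximizer $y\ge w+\ell$, then $R_w(y)(a-b_0\ell/2)\ge a$. If it has a maximizer $y\le w-\ell$, then $R_w(y)(a+b_0\ell/2)\le a$. In both cases $|R_w(y)-1|\ge c\ell/f(x)$.

By (A.4) with $q\ge c\ell f(x)$, this has probability at most $4\exp\{-cn\ell^3/f(x)\}\le Ce^{-cT^3}$. Otherwise the LCM of $F_n$ touches $F_n$ in $(x-2\ell,x)$ and in $(x,x+2\ell)$, which gives the asserted equality. □

To identify the constants, define the stationary process
$$Y(t)=\tfrac12S_\infty\big(W(t+\cdot)-W(t)-Q_2\big).$$

LEMMA A.5. (i) *$Y(0)$ has the law of $V(0)$. For a constant $a>0$, the process $t\mapsto S_\infty(W(t+\cdot)-W(t)-Q_a)$ has the law of $t\mapsto(4a)^{1/3}Y((a/2)^{2/3}t)$.*

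(ii) *$\int_0^\infty\operatorname{cov}(|Y(0)|^k,|Y(t)|^k)\,dt=\kappa_k$.*

(iii) *For almost every $x\in(0,1)$ and every $t\ge0$, in distribution,*
$$\big(Y_n(x),Y_n(x+h_xt)\big)\to(4f(x)b(x))^{1/3}\big(Y(0),Y((b(x)/2)^{2/3}t)\big).$$

PROOF. (i) Let $U(t)=t-Y(t)$. Then $-2U$ is the left derivative of the LCM of $W(t)-t^2$. So $U$ and $V$ are nondecreasing, and $V(y)\ge t$ if and only if $U(t)\le y$. By stationarity of $\xi$,
$$P\{Y(0)\ge y\}=P\{V(-y)\ge0\}=P\{V(0)\ge y\}.$$
The second statement is Brownian scaling.

(ii) Consider the set
$$\mathcal A=\{(t,y):t<y<U(t)\text{ or }U(t)\le y<t\}=\{(t,y):V(y)<t<y\text{ or }y<t\le V(y)\}.$$
Integrating $k|t-y|^{k-1}$ over a section of $\mathcal A$ gives $|Y(t)|^k$ if $t$ is fixed, and $|\xi(y)|^k$ if $y$ is fixed. If $(t,y)\in\mathcal A$ and $w$ lies between $t$ and $y$, monotonicity gives $|t-w|\le|\xi(w)|$ and $|y-w|\le|Y(w)|$. By Fubini's theorem,
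$$\Big|\int_0^L|Y(t)|^k\,dt-\int_0^L|\xi(y)|^k\,dy\Big|\le C\sum_{w\in\{0,L\}}(|Y(w)|+|\xi(w)|)^{k+1}.$$
The right-hand side is bounded in $L_2$, uniformly in $L$.

By Lemma A.1 and (A.1), outside an event of probability $Ce^{-c\ell^3}$, both $Y(t)$ and $\xi(t)$ agree with their versions computed from the increments of $W$ on $[t-\ell,t+\ell]$. So $|Y|^k$ and $|\xi|^k$ have integrable covariance functions. The variance of each integral above, divided by $2L$, therefore tends to the corresponding covariance integral. The $L_2$ bound forces the two limits to coincide.

(iii) Let $x$ be a Lebesgue point of $b$. Put $a=b(x)$, $x'=x+h_xt$ and $\lambda=h_{x'}/h_x$, so that $\lambda\to1$. Then $\beta_x$ and $\beta_{x'}=\beta_x(t+\lambda\,\cdot)$ tend to $a$ locally in $L_1$, and
$$W_{x'}=\lambda^{-1/2}\{W_x(t+\lambda\,\cdot)-W_x(t)\}.$$
Replace $W_x$ by a fixed Brownian motion $W$, which leaves the joint law unchanged. Then $(Z_x^W,Z_{x'}^W)$ converges almost surely, locally uniformly, to $(W-Q_a,\ W(t+\cdot)-W(t)-Q_a)$. Apply Lemma A.2 to each coordinate with $L$ fixed, letting first $n\to\infty$ and then $\varepsilon\downarrow0$. Finally let $L\to\infty$, using Lemma A.1. This shows that $S_T$ of each coordinate converges in probability to $S_\infty$ of its limit. Now use (i). □

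PROOF OF LEMMA 2.1. Let $\mathcal E=[0,T/n]\cup[1-T/n,1]$ and $p=\int_{\mathcal E}f\le CT/n$. We use two independent groups of random variables.

The first group contains a sample $\tilde X_1,\dots,\tilde X_n$ from $f$, with empirical distribution function $\tilde F_n$, and a Brownian bridge $B$. By [13], they can be chosen such that
$$P\big\{n\sup|\tilde F_n-F-n^{-1/2}B\circ F|>C\log n+y\big\}\le Ce^{-cy},\qquad y>0.$$
Add an independent standard normal variable $\chi$, so that $\tilde W(t)=B(t)+\chi t$ is a Brownian motion. Then $\mathbb W(x)=\int_0^xf^{-1/2}\,d(\tilde W\circ F)$ is a Brownian motion on $[0,1]$, which we extend independently to $\mathbb R$. It satisfies $\int_0^x\sqrt f\,d\mathbb W=B(F(x))+\chi F(x)$. Put $X_i'=\tilde X_i$ if $\tilde X_i\notin\mathcal E$. Otherwise let $X_i'$ be a fresh draw from $f$ conditioned on the complement of $\mathcal E$.

The second group contains another sample $X_1^*,\dots,X_n^*$ from $f$. By the Poisson approximation to the binomial law, its points in $\mathcal E$ are within total variation distance $np^2$ of a Poisson process with intensity $nf$ on $\mathcal E$. Replacing this intensity by $nf(0)$ and $nf(1)$ on the two parts of $\mathcal E$ costs at most the $L_1$-distance between the intensities, which is $O(T^2/n)$. A maximal coupling, extended independently to the half-line, yields independent processes $N^\pm$ for which (ii) holds with the sample $X^*$.

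Now set $X_i=X_i^*$ if $X_i^*\in\mathcal E$, and $X_i=X_i'$ otherwise. This is a sample from $f$ with the same points in $\mathcal E$ as $X^*$, which proves (ii). Furthermore, $n\sup|F_n-\tilde F_n|$ is at most the number of indices $i$ with $X_i^*\in\mathcal E$ or $\tilde X_i\in\mathcal E$. This number is binomial with mean at most $CT$, so it exceeds $T^2/2$ with probability at most $Ce^{-cT^2}$. This proves (i). □

PROOF OF THEOREM 2.1. By Lemma A.1, all moments of $Y_n(x)$ are bounded uniformly in $n$ and $x$, and $EH_n=m_n+O(\delta_n)$. A change of variables gives
$$n^{1/3}\operatorname{var}H_n=2\int_{J_n}f(x)^{1/3}\int_0^{(1-\delta_n-x)/h_x}\operatorname{cov}\big(|Y_n(x)|^k,|Y_n(x+h_xt)|^k\big)\,dt\,dx .$$
Let $x'=x+h_xt$. Since $h_{x'}\le h_x$, the restrictions of $Z_x^W$ and $Z_{x'}^W$ to $[-t/2,t/2]$ are independent. Hence the covariance vanishes for $t\ge2T$. For $2\le t<2T$, replacing $S_T$ by $S_{t/2}$ shows that it is at most $Ce^{-ct^3}$ in absolute value. By Lemma A.5 and dominated convergence,
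$$n^{1/3}\operatorname{var}H_n\to2\kappa_k\int_0^1f^{1/3}(4fb)^{2k/3}(2/b)^{2/3}\,dx=\sigma_k^2 .$$
If $\sigma_k=0$, nothing more is needed. Otherwise, divide $J_n$ into intervals of equal length between $2h_0T$ and $3h_0T$. Let $\eta_i$ be $n^{1/6}$ times the integral of $|Y_n|^k-E|Y_n|^k$ over the $i$th interval. The $\eta_i$ are $1$-dependent, and
$$\sum_iE|\eta_i|^3\le C\frac{n^{1/3}}T(n^{-1/6}T)^3\to0 .$$
For a sum of centered $1$-dependent variables with total variance one, the Kolmogorov distance to the standard normal law is at most an absolute constant times the sum of the third absolute moments ([2], Theorem 2.6). Since $n^{1/6}\delta_n\to0$, the theorem follows. □

PROOF OF LEMMA 2.2. For $x\in J_n$, define
$$\rho_x(t)=Z_x^E(t)-Z_x^W(t)+n^{-1/6}\chi f(x)^{2/3}t .$$
On the event in Lemma 2.1(i), using $h_x^3=f(x)/n$, we find that, for $|t|\le T$,
$$\Big|\rho_x(t)-\int_0^t\Big\{\Big(\frac{f(x+h_xu)}{f(x)}\Big)^{1/2}-1\Big\}\,dW_x(u)-n^{-1/2}\chi Q_{\beta_x}(t)\Big|\le\frac{2T^2}{nh_x^2}\le C\delta_nT^2 .$$
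By (2.1), the stochastic integral is, on either side of zero, a Gaussian martingale with variance at most $C\delta_n^2T^3$. Also $P\{|\chi|>T\}\le e^{-T^2/2}$. It follows that
$$P\Big\{\sup_{|t|\le T}|\rho_x(t)|>C\delta_nT^3\Big\}\le Ce^{-cT^2}.$$

Write $A_n(x)=n^{1/3}(\hat f_n(x)-f(x))$ and $\theta_n(x)=n^{-1/6}\chi f(x)$. Adding a linear function to $z$ adds its slope to $S_T(z)$. Hence Lemmas A.2 and A.4 give, uniformly in $x\in J_n$,
$$E\big[|A_n(x)-\{Y_n(x)-\theta_n(x)\}|\wedge1\big]\le C\delta_nT^5 .$$
By Lemmas A.1 and A.3, all moments of $A_n$, $Y_n$ and $\theta_n$ are uniformly bounded on $J_n$. We apply the inequality $\big||y|^k-|y'|^k\big|\le C(|y-y'|\wedge1)(1+|y|+|y'|)^k$, and then Hölder's inequality with exponents $10/9$ and $10$. This yields
$$E\int_{J_n}\big||A_n|^k-|Y_n-\theta_n|^k\big|\,dx\le C(\delta_nT^5)^{9/10}=o(n^{-1/6}).\tag{A.5}$$

It remains to remove $\theta_n$. Let $\psi(y)=k\operatorname{sgn}(y)|y|^{k-1}$, which is nondecreasing, and let $\tau_n=n^{-1/12}$. With probability tending to one, $\sup|\theta_n|\le\tau_n$. On that event,
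$$n^{1/6}\Big|\int_{J_n}\big(|Y_n-\theta_n|^k-|Y_n|^k\big)\,dx\Big|\le|\chi|\,\Big|\int_{J_n}f\psi(Y_n)\,dx\Big|+|\chi|f(0)\int_{J_n}\{\psi(Y_n+\tau_n)-\psi(Y_n-\tau_n)\}\,dx .$$
By Lemma A.5, for almost every $x$ the limit law of $Y_n(x)$ is symmetric and continuous. Uniform integrability and dominated convergence show that both integrals on the right have expectation tending to zero. The second integral is nonnegative. The first has variance $O(n^{-1/3}T)$, because $Y_n(x)$ and $Y_n(x')$ are independent when $|x-x'|\ge2h_0T$. So both are $o_p(1)$. Together with $\chi=O_p(1)$ and (A.5), this proves the lemma. □
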